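\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Dimension-free rates for $GL_d(\R)$]
{Dimension-free rates for the Lyapunov spectrum of the left random walk on $GL_d(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study products of $n$ independent and identically distributed elements of
$GL_d(\R)$ whose rows are independent and satisfy a bounded density condition.
No symmetry or irreducibility is assumed. We prove that the eigenvalues of the
product give all the partial sums of the Lyapunov exponents up to $O(d/\sqrt n)$,
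and that, for $n\ge \log d$, its spectral radius gives the first exponent up to
$O(\sqrt{(\log d)/n})$. The constants do not depend on $d$, and both rates are
optimal. The singular values may need a time of order $d$, but they converge at
the same rates after a diagonal change of basis.
\end{abstract}

\maketitle

\section{Introduction}

Consider a probability measure $\mu$ on $G:=GL_d(\R)$, $d\ge 2$, a sequence
$(Y_n)_{n\ge1}$ of independent matrices with law $\mu$, and the left random walk
$A_n:=Y_n\cdots Y_1$. For $g\in G$, denote by $s_1(g)\ge\cdots\ge s_d(g)$ its
singular values and by $\chi_1(g),\dots,\chi_d(g)$ its eigenvalues, ranked by
decreasing modulus.

\smallskip

When $\log\|Y_1\|$ and $\log\|Y_1^{-1}\|$ are integrable, the theorem of
Furstenberg and Kesten \cite{FK}, applied to exterior powers, provides Lyapunov
exponents $\lambda_1\ge\cdots\ge\lambda_d$ such that
\begin{equation}\label{LLN}
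\lim_{n\to+\infty}\frac1n\log s_k(A_n)=\lambda_k\qquad\mbox{$\P$-a.s.}
\end{equation}
Goldhirsch, Sulem and Orszag \cite{GSO} conjectured that the moduli of the
eigenvalues have the same limits. For independent matrices this is known under
algebraic conditions, see Guivarc'h \cite{G} and Benoist and Quint
\cite{BQ-book}, for isotropic laws, see Reddy \cite{Reddy}, and for every law
with a logarithmic moment of order 2, see Aoun and Sert \cite{AS}.

\smallskip

We want to know how many factors are needed to see these limits when $d$ is large.

\smallskip

For a fixed strongly irreducible and proximal $\mu$, the rate in \eqref{LLN} for
$k=1$ is well understood. Benoist and Quint \cite{BQ} proved the central limit
theorem under a second moment, and Cuny, Dedecker and Jan \cite{CDJ} obtained
Marcinkiewicz--Zygmund laws and strong approximations that are close to those for
real-valued sums. These proofs wait until the walk has contracted the projective
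space. The resulting constants depend on $\mu$, hence on $d$, in a way that is not
controlled.

\smallskip

Estimates that are uniform in $d$ have been obtained for mean field models. The
limit of the Lyapunov spectrum as $d\to\infty$ was found by Newman \cite{Newman}
and by Isopi and Newman \cite{IN}, and Kargin \cite{Kargin} asked how the speed in
\eqref{LLN} varies with $d$. Non-asymptotic bounds for all the singular values are
due to Hanin and Paouris \cite{HP} for independent and identically distributed
(iid) Gaussian entries. Hanin and Jiang \cite{HJ}, whose work is the closest to
ours, extended them to iid entries with a bounded density. Let us also mention
Drogin \cite{Drogin}, who estimates the first exponent and the gaps for transfer
matrices with large GOE blocks. In all these models one step mixes all the
coordinates. This is not so for band, sparse or triangular matrices. For them the
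singular values of $A_n$ may stay far from the Lyapunov spectrum until $n$ is of
order $d$.

\smallskip

We show that the eigenvalues have no such delay. If the rows of $Y_1$ are
independent and have regular laws, then the eigenvalues of $A_n$ approach the
Lyapunov spectrum as fast as they do for diagonal matrices, whatever the dimension
and the structure of the matrices. For instance, the result holds with one absolute
constant for all invertible matrices with independent centered Gaussian entries,
with arbitrary variances. We also identify the obstruction for the singular values:
it is removed by a diagonal change of basis.

\smallskip

The main results are stated in Section \ref{Sec:Results}. Their proofs do not use
any contraction property, nor any gap between the exponents. We prove in Section
\ref{Sec:minors} that the logarithms of the minors of $A_n$ are concentrated, and
that their means are almost superadditive. It then remains to pass from arbitrary
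minors to principal ones. This is done in Section \ref{Sec:general} by means of an
inequality of Anari and Oveis Gharan \cite{AOG} for stable polynomials, which
extends the capacity method of Gurvits \cite{Gurvits}. In the last section we
apply the results to locally coupled matrices on a large torus.

\section{Results}\label{Sec:Results}

Let $K\ge1$. We say that the probability measure $\mu$ on $G$ satisfies $(H_K)$ if
the rows $X_1,\dots,X_d$ of $Y_1$ are independent and square integrable, and if,
for every $i$ and every $u\in\R^d$,
\begin{equation}\label{H}
\mbox{$\langle X_i,u\rangle$ is a.s.\ zero, or has a density bounded by
$K/\|\langle X_i,u\rangle\|_2$}\,.
\end{equation}
This condition involves no normalization, and the rows need not have densities on
$\R^d$. It implies that the Lyapunov exponents are finite (apply Lemma
\ref{lem-lead} below to $\det Y_1$).

\smallskip

Let us give some examples, in which $Y_1$ is assumed to be a.s.\ invertible. Here
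and below, $\Xi$ is a diagonal matrix with iid standard Gaussian diagonal entries.
\begin{itemize}
\item Independent centered Gaussian rows, with arbitrary and possibly singular
covariance matrices, satisfy $(H_1)$.
\item For any $h\in G$ and $\eps\in(0,1]$, the matrix $(\mathrm{Id}+\eps\Xi)h$
satisfies $(H_{1/\eps})$.
\item Let $Y_1=(b_{ij}\xi_{ij})$, where the $b_{ij}$ are arbitrary real numbers and
the $\xi_{ij}$ are independent and centered, with variance 1 and densities bounded
by $K$. Then $(H_{\sqrt2K})$ holds.
\end{itemize}
The last claim follows from a result that we shall use again, see Rudelson and
Vershynin \cite{RV}: if $\xi_1,\dots,\xi_m$ are independent with densities bounded
by $K$, then
\begin{equation}\label{RV}
\textstyle\sum a_i^2=1\quad\Longrightarrow\quad
\mbox{$\sum a_i\xi_i$ has a density bounded by $\sqrt2K$}\,.
\end{equation}

For $1\le k\le d$ and $g\in G$, let $\Lambda_k:=\lambda_1+\cdots+\lambda_k$ and
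$$
R_k(g):=\sum_{j=1}^k\log|\chi_j(g)|\,,\qquad
N_k(g):=\sum_{j=1}^k\log s_j(g)=\log\|\wedge^kg\|\,.
$$
By subadditivity, $\Lambda_k=\lim_n n^{-1}\E(N_k(A_n))=\inf_n n^{-1}\E(N_k(A_n))$.
We also set
$$
\kappa:=\log(10K)\,,\qquad \ell_k:=k\log\frac{{\rm e}d}{k}\,,\qquad
\eps_n(y):=\sqrt{\frac yn}+\frac yn\,,
$$
with $\Lambda_0=R_0=\ell_0=0$. Note that $k\le\ell_k\le d$, that
$\binom dk\le{\rm e}^{\ell_k}$, and that $\Lambda_k$, $R_k(g)$ and $\ell_k$ are
concave in $k$. Throughout the paper, $C$ and $c$ are positive \emph{absolute}
constants, which may change from line to line.

\begin{theo}\label{main-theo}
Assume that $\mu$ satisfies $(H_K)$. For every $n\ge1$ and every $x\ge0$, each of
the following bounds holds with probability at least $1-{\rm e}^{-x}$.
\begin{itemize}
\item[$(i)$] For the whole spectrum,
$$
\max_{1\le k\le d}\ \frac1d\left|\frac{R_k(A_n)}{n}-\Lambda_k\right|
\le C\kappa\,\eps_n\Big(1+\frac xd\Big)\,.
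$$
\item[$(ii)$] For the spectral radius,
$$
\left|\frac{\log|\chi_1(A_n)|}{n}-\lambda_1\right|\le C\kappa\,\eps_n(\ell_1+x)\,.
$$
\item[$(iii)$] For a given $k$,
$$
\left|\frac{R_k(A_n)}{n}-\Lambda_k\right|\le C\kappa\,\ell_k\,\eps_n(\ell_k+x)\,.
$$
\end{itemize}
\end{theo}

\noindent{\bf Remark.} For a non-increasing sequence $(a_j)$ and $s\in\R$, we have
\begin{equation}\label{stoploss}
\sum_{j=1}^d(a_j-s)^+=\max_{0\le k\le d}(a_1+\cdots+a_k-ks)\,.
\end{equation}
Hence $(i)$ bounds the difference between the integrals of $(\,\cdot-s)^+$ with
respect to the measures
$$
\frac1d\sum_{j=1}^d\delta_{n^{-1}\log|\chi_j(A_n)|}\qquad\mbox{and}\qquad
\frac1d\sum_{j=1}^d\delta_{\lambda_j}\,,
$$
uniformly in $s$. Taking difference quotients in $s$, we see that their L\'evy
distance is at most $C\sqrt\kappa\,n^{-1/4}$ with probability at least
$1-{\rm e}^{-d}$. By $(iii)$, each individual exponent of fixed rank is seen after
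a time that is polylogarithmic in $d$.

\smallskip

\noindent{\bf Remark.} The square root terms in $(i)$ and $(ii)$ are optimal.
Indeed, let $Y_1=\Xi$. Then $\sqrt n\,(n^{-1}R_k(A_n)-\Lambda_k)$ converges in law,
as $n\to\infty$, to a fixed multiple of the sum of the $k$ largest among $d$ iid
standard Gaussian variables. For $k\le d/2$ this sum is of order $\sqrt{k\ell_k}$.
We do not know whether the factor $\ell_k$ in $(iii)$ may be replaced by $\sqrt k$.

\smallskip

\noindent{\bf Remark.} Moment conditions alone give no such bound, even for $d=2$.
Let $Y_1=\Xi h$, where $h$ is independent of $\Xi$, equals $\diag(2,1/2)$ with
probability $1-p$, and exchanges the two coordinates with probability $p>0$. Both
exponents equal $\E(\log|\Xi_{11}|)$. However, for $1\ll n\ll1/p$, the variable
$n^{-1}R_1(A_n)$ is close to $\lambda_1+\log2$ with high probability. Discrete laws
are not covered by our method.

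\medskip

Theorem \ref{main-theo} fails for the singular values. Let $Y_1$ be lower
bidiagonal, with independent centered Gaussian entries of variance $1$ on the
diagonal and $a^2>1$ below it. Then all the $\lambda_j$ are equal. For $n\le d/2$
and $k=d-n$, the submatrix of $A_n$ made of the last $k$ rows and the first $k$
columns is triangular, and each of its diagonal entries is a product of $n$
subdiagonal entries. It follows that
$n^{-1}\E(N_k(A_n))-\Lambda_k\ge (d/2)\log a$.

\smallskip

In this example the subdiagonal can be made small by a diagonal conjugation. The
next theorem says that there is no other obstruction. For $\varphi\in\R^d$, we write
${\rm e}^{\varphi}:=\diag({\rm e}^{\varphi_1},\dots,{\rm e}^{\varphi_d})$.

\begin{theo}\label{theo-sing}
Assume that $\mu$ satisfies $(H_K)$.
\begin{itemize}
\item[$(i)$] For every $n\ge1$ and every $k$,
$$
0\le\inf_{\varphi\in\R^d}
\frac{\E\big(N_k({\rm e}^{\varphi}A_n{\rm e}^{-\varphi})\big)}{n}-\Lambda_k
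\le C\kappa\min\Big(\frac d{\sqrt n}\,,\ \ell_k\,\eps_n(\ell_k)\Big)\,.
$$
For $k=1$, the right-hand side may be replaced by $C\kappa\,\eps_n(\ell_1)$.
\item[$(ii)$] Assume moreover that $\mu$ is invariant under transposition, or under
conjugation by a group of permutation matrices that acts transitively on the
coordinates. Then Theorem \ref{main-theo} holds with the singular values in place of
the moduli of the eigenvalues.
\end{itemize}
\end{theo}

\noindent{\bf Remark.} Item $(ii)$ applies to matrices with entries $b_{ij}\xi_{ij}$
as above, when the $\xi_{ij}$ are iid and $(b_{ij})$ is symmetric or circulant. For
these models the limits $n\to\infty$ and $d\to\infty$ may therefore be exchanged. The
case of constant $b_{ij}$ is the one of \cite{HP,HJ}, where the limiting spectrum is
also identified.

\section{Auxiliary results on the minors}\label{Sec:minors}

In this section $\mu$ satisfies $(H_K)$. For $I,J\subset\{1,\dots,d\}$ with
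$|I|=|J|=k$, let $g[I,J]$ be the minor of $g$ with rows $I$ and columns $J$, with
$g[\emptyset,\emptyset]=1$. These minors are the entries of $\wedge^kg$. Define
$$
t_n(I,J):=\E\big(\log|A_n[I,J]|\big)\in[-\infty,+\infty)\,.
$$
For $k\ge1$, we call \emph{admissible} the pairs $(v,b)=(d,1)$ and
$(v,b)=(\ell_k^2,\ell_k)$, as well as the pair $(1,1)$ when $k=1$.

\begin{prop}\label{prop-conc}
Let $|I|=|J|=k\ge1$, and let $(v,b)$ be admissible. Either $A_n[I,J]=0$ a.s., or
$T:=\log|A_n[I,J]|$ is integrable and
$$
\E\big({\rm e}^{\theta(T-\E(T))}\big)\le\exp(C\kappa^2vn\theta^2)
\qquad\mbox{for }|\theta|\le\frac c{\kappa b}\,.
$$
\end{prop}

For a function $t$ of pairs of subsets of size $k$, with values in
$[-\infty,+\infty)$, let
$$
M_k(t):=\limsup_{m\to+\infty}\ \frac1m\max_{I_0,\dots,I_m}\sum_{j=1}^mt(I_j,I_{j-1})\,.
$$

\begin{prop}\label{prop-glue}
For every $n\ge1$ and every $k\ge1$,
$$
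M_k(t_n)\le n\Lambda_k+2\kappa k\,.
$$
In particular, $t_n(I,I)\le n\Lambda_k+2\kappa k$ whenever $|I|=k$.
\end{prop}

Both propositions rest on two lemmas about negative moments.

\begin{lem}\label{lem-one}
Let $\xi$ have a density bounded by $K\ge1$, and assume that $\E(\xi^2)=1$. For every
$a\in\R$,
\begin{equation}\label{negmom}
\E\big(|a+\xi|^{-1/2}\big)\le8K(1+a^2)^{-1/4}\,.
\end{equation}
Consequently, $W:=\log|a+\xi|-\frac12\log(1+a^2)$ satisfies
$\E({\rm e}^{|W|/2})\le10K$.
\end{lem}

\noindent{\bf Proof.} The event $\{|a+\xi|<\eta\}$ contributes at most $4K\sqrt\eta$ to
the expectation in \eqref{negmom}. If $|a|\le2$, we take $\eta=1$ and obtain the bound
$4K+1$, which is enough. If $|a|>2$, we take $\eta=a^{-2}$. Since
$\P(|a+\xi|<|a|/2)\le4/a^2$, the expectation is at most
$$
\frac{4K}{|a|}+\frac4{|a|}+\Big(\frac2{|a|}\Big)^{1/2}\le\frac{5\sqrt2\,K}{|a|^{1/2}}\,,
$$
which is again enough. Finally, $\E({\rm e}^{-W/2})\le8K$ by \eqref{negmom}, and
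$\E({\rm e}^{W/2})\le2^{1/4}$ by Jensen's inequality. \hfill$\square$

\medskip

Let $Z$ be a function of the $nd$ rows of $Y_1,\dots,Y_n$ which is affine in each of
them. By the Cauchy--Binet formula, the minors of $A_n$ are of this type. We write
$Z=\sum_UZ_U$, where $U$ ranges over the sets of rows, and $Z_U$ is multilinear in the
rows of $U$ and does not depend on the other ones. The next lemma is a probabilistic
form of the classical lower bound for the Mahler measure of a polynomial by its leading
coefficient. For a related estimate in the case of iid entries, see \cite{HJ}.

\begin{lem}\label{lem-lead}
Let $U$ be maximal for inclusion among the sets such that $\|Z_U\|_2>0$. Then
\begin{equation}\label{lead}
\E\big(|Z|^{-1/2}\big)\le{\rm e}^{\kappa|U|}\,\|Z_U\|_2^{-1/2}\,.
\end{equation}
In particular, $\log|Z|$ is integrable, and
\begin{equation}\label{lead-log}
\E(\log|Z|)\ge\log\|Z_U\|_2-2\kappa|U|\ge\E(\log|Z_U|)-2\kappa|U|\,.
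\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $X$ be one row, $P$ a linear map from $\R^d$ to a Euclidean
space, and $a$ a vector of that space. We first prove that
\begin{equation}\label{vector}
\E\big(\|a+PX\|^{-1/2}\big)\le8K\big(\E(\|PX\|^2)\big)^{-1/4}\,.
\end{equation}
We may assume that $q:=\E(\|PX\|^2)>0$. Let $\gamma$ be a standard Gaussian vector,
independent of $X$, and let $c_0:=\E(|\gamma_1|^{-1/2})$. For every vector $w$, we have
$\E(|\langle\gamma,w\rangle|^{-1/2})=c_0\|w\|^{-1/2}$. In a suitable orthonormal basis,
$\E(\langle\gamma,PX\rangle^2\,|\,\gamma)=\sum q_i\gamma_i^2$, with $q_i\ge0$ and
$\sum q_i=q$. Using \eqref{H} and \eqref{negmom} conditionally on $\gamma$, and then the
convexity of $t\mapsto t^{-1/4}$, we get
$$
c_0\,\E\big(\|a+PX\|^{-1/2}\big)
\le8K\,\E\Big(\Big(\sum q_i\gamma_i^2\Big)^{-1/4}\Big)\le8Kq^{-1/4}c_0\,.
$$
This proves \eqref{vector}.

\smallskip

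Now label the rows of $U$ by $1,\dots,k$. For $0\le j\le k$, let $Z^{(j)}$ be the sum of
the $Z_{U'}$ over $U'\supset\{1,\dots,j\}$. Let $F_j$ be the $L^2$-norm of $Z^{(j)}$ with
respect to the rows $1,\dots,j$, the other rows being fixed. Then $F_0=|Z|$ and, since
$U$ is maximal, $F_k=\|Z_U\|_2$ a.s. As a function of row $j$, the quantity $F_{j-1}$ is
the norm of an affine map with values in a finite dimensional subspace of $L^2$. The
linear part of this map has mean square $F_j^2$. By \eqref{vector},
$\E(F_{j-1}^{-1/2})\le8K\,\E(F_j^{-1/2})$, and \eqref{lead} follows. The other assertions
follow from Jensen's inequality and from $\E(|Z|)<\infty$. \hfill$\square$

\medskip

\noindent{\bf Proof of Proposition \ref{prop-conc}.} Assume that $Z:=A_n[I,J]$ is not
a.s.\ zero. By Lemma \ref{lem-lead}, $T$ is integrable.

\smallskip

We use the following form of the martingale method. Write $T$ as a function of independent
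variables $\omega_1,\dots,\omega_m$, and let $\E_i$ denote integration with respect to
$\omega_i$ only. Assume that there are $a\ge1$ and variables $T_i$, not depending on
$\omega_i$, such that $\E_i({\rm e}^{|T-T_i|/2})\le{\rm e}^a$ a.s. Then
\begin{equation}\label{mart}
\E\big({\rm e}^{\theta(T-\E(T))}\big)\le\exp(Cma^2\theta^2)
\qquad\mbox{for }|\theta|\le c/a\,.
\end{equation}
Indeed, $\E_i({\rm e}^{|T-T_i|/2a})\le{\rm e}$ by Jensen's inequality. Hence
$\E_i({\rm e}^{\theta(T-\E_i(T))})\le\exp(Ca^2\theta^2)$ for $|\theta|\le c/a$, see
\cite[Section 2.7]{V}. The $i$-th martingale difference of $T$ is
$\E(T-\E_i(T)\,|\,\omega_1,\dots,\omega_i)$. By Jensen's inequality again, it satisfies the
same bound conditionally on $\omega_1,\dots,\omega_{i-1}$, and \eqref{mart} follows.

\smallskip

For $(v,b)=(d,1)$, we take the $nd$ rows as variables. Since $Z$ is affine in each row,
\eqref{H} and Lemma \ref{lem-one} show that we may take $a=\kappa$.

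\smallskip

For $(v,b)=(\ell_k^2,\ell_k)$, we take $Y_1,\dots,Y_n$ as variables. Fix all of them but
$Y_i$. By the Cauchy--Binet formula, $Z=\sum_{|U|=k}Z_U$, where $U$ ranges over the sets
of $k$ rows of $Y_i$. Let $\sigma$ be the largest of the conditional $L^2$-norms of the
$Z_U$. It is a.s.\ positive. Then $\E_i((|Z|/\sigma)^{1/2})\le{\rm e}^{\ell_k/2}$, while
$\E_i((|Z|/\sigma)^{-1/2})\le{\rm e}^{\kappa k}$ by \eqref{lead}. Hence we may take
$a=2\kappa\ell_k$.

\smallskip

For $k=1$ and $(v,b)=(1,1)$, we use the same variables. Given the other matrices, $Z$ is a
sum of independent linear forms in the rows of $Y_i$. Each non-zero term has a density
bounded by $K$ divided by its standard deviation. By \eqref{RV}, $Z=\sigma'(a'+\xi)$, where
$\sigma'$ and $a'$ do not depend on $Y_i$, and $\xi$ is centered with variance $1$ and a
density bounded by $\sqrt2K$. By Lemma \ref{lem-one}, we may take $a=2\kappa$.
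\hfill$\square$

\medskip

\noindent{\bf Proof of Proposition \ref{prop-glue}.} Let $I,J,J'$ have size $k$. We have
$$
A_{n'+n}[I,J']=\sum_{|U|=k}(Y_{n'+n}\cdots Y_{n'+1})[I,U]\ A_{n'}[U,J']\,.
$$
Given all the matrices but $Y_{n'}$, the term of index $U$ is multilinear in the rows of
$Y_{n'}$ that belong to $U$. Applying \eqref{lead-log} conditionally, with $U=J$, we obtain
$$
t_{n'+n}(I,J')\ge t_n(I,J)+t_{n'}(J,J')-2\kappa k\,.
$$
This is trivial when the right-hand side is $-\infty$. By induction, for any
$I_0,\dots,I_m$,
$$
\E(N_k(A_{mn}))\ge t_{mn}(I_m,I_0)\ge\sum_{j=1}^mt_n(I_j,I_{j-1})-2\kappa km\,.
$$
It remains to divide by $m$ and to let $m\to+\infty$. \hfill$\square$

\section{General results on diagonal conjugations}\label{Sec:general}

For $g\in G$, define
$$
B_k(g):=\inf_{\varphi\in\R^d}N_k({\rm e}^{\varphi}g\,{\rm e}^{-\varphi})\,.
$$
Since $R_k(g)$ is the logarithm of the spectral radius of $\wedge^kg$, we have
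$R_k(g)\le B_k(g)$. For $k=1$, this minimization is familiar from the balancing of matrices
(Osborne \cite{Osborne}) and from robust control (Doyle \cite{Doyle}). In physics the
conjugation by ${\rm e}^{\varphi}$ is called an imaginary gauge transformation, after Hatano
and Nelson \cite{HN}.

\smallskip

In this section we state three upper bounds for $B_k$. Their common feature is that the loss
does not depend on the size of the entries of the matrix. Hence they can be applied to
$A_n$, whose minors are exponentially large or small in $nk$. The proofs are given in Section
\ref{Sec:inter}.

\smallskip

The first bound says that $B_k$ is controlled by the \emph{principal} minors, provided that
all sizes are taken into account.

\begin{prop}\label{prop-bal}
Let $g\in G$, and let $\psi$ be a concave function on $\{0,\dots,d\}$ such that
$$
\sum_{|I|=j}g[I,I]^2\le{\rm e}^{2\psi(j)}\qquad\mbox{for }0\le j\le d\,.
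$$
Then $B_k(g)\le\psi(k)+2\ell_k$ for every $k\ge1$.
\end{prop}

The two other bounds are consequences of the first one.

\begin{prop}\label{prop-eig}
Let $h\in G$, and let $Y$ be a random matrix whose law satisfies $(H_K)$. For every $x\ge0$,
with probability at least $1-{\rm e}^{-x}$,
$$
0\le B_k(Yh)-R_k(Yh)\le C(\kappa k+\ell_k+x)\qquad\mbox{for all }k\ge 1\,.
$$
\end{prop}

\begin{prop}\label{prop-path}
For every $g\in G$ and every $k\ge1$,
$$
B_k(g)\le M_k\big(\log|g[\cdot,\cdot]|\big)+C\ell_k\,.
$$
\end{prop}

\noindent{\bf Remark.} For $k=1$, Proposition \ref{prop-path} is the usual duality between
cycles and potentials in a weighted graph. For general $k$, that duality only gives a
potential defined on the $\binom dk$ subsets. The point is that it can be chosen additive,
that is, of the form $I\mapsto\sum_{i\in I}\varphi_i$.

\section{Proofs of Theorems \ref{main-theo} and \ref{theo-sing}}

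Fix $n\ge1$, $k\ge1$ and an admissible pair $(v,b)$. For $x\ge0$, let
$$
\delta(x):=\kappa\Big(\sqrt{nv(\ell_k+x)}+b(\ell_k+x)\Big)\,.
$$
Note that $\kappa\ell_k\le\delta(0)\le\delta(x)\le(1+x)\delta(0)$. Define
$$
\Delta:=\max_{I,J}\big|\log|A_n[I,J]|-t_n(I,J)\big|\,,
$$
where the maximum is over the pairs of size $k$ such that $t_n(I,J)>-\infty$. The other minors
vanish a.s. There are at most ${\rm e}^{2\ell_k}$ pairs. We apply Proposition \ref{prop-conc},
Markov's inequality and a union bound, with
$$
|\theta|=\min\Big(\frac c{\kappa b}\,,\ \frac1\kappa\sqrt{\frac{\ell_k+x}{vn}}\Big)\,.
$$
This gives $\P(\Delta>C\delta(x))\le{\rm e}^{-x}$ for every $x\ge0$. In particular,
$\E(\Delta)\le C\delta(0)$.

\smallskip

For $\varphi\in\R^d$, write $\varphi(I):=\sum_{i\in I}\varphi_i$, and consider the deterministic
quantities
$$
\tau(\varphi):=\max_{|I|=|J|=k}\big(t_n(I,J)+\varphi(I)-\varphi(J)\big)\,,\qquad
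\tau_*:=\inf_{\varphi\in\R^d}\tau(\varphi)\,.
$$
The entries of $\wedge^k({\rm e}^{\varphi}A_n{\rm e}^{-\varphi})$ are
${\rm e}^{\varphi(I)-\varphi(J)}A_n[I,J]$. Hence, a.s., for all $\varphi$ at once,
\begin{equation}\label{sandwich}
\tau(\varphi)-\Delta\le N_k({\rm e}^{\varphi}A_n{\rm e}^{-\varphi})
\le\tau(\varphi)+\Delta+\ell_k\,.
\end{equation}
Taking the infimum over $\varphi$, we get
\begin{equation}\label{sandwich2}
\tau_*-\Delta\le B_k(A_n)\le\tau_*+\Delta+\ell_k\,.
\end{equation}

We claim that
\begin{equation}\label{key}
|\tau_*-n\Lambda_k|\le C\delta(0)\,.
\end{equation}
A fixed conjugation does not change the Lyapunov exponents. Therefore, by subadditivity and
\eqref{sandwich},
\begin{equation}\label{subadd}
n\Lambda_k\le\inf_{\varphi}\E\big(N_k({\rm e}^{\varphi}A_n{\rm e}^{-\varphi})\big)
\le\tau_*+\E(\Delta)+\ell_k\,.
\end{equation}
Conversely, we use in turn \eqref{sandwich2}, Proposition \ref{prop-path}, the definition of
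$\Delta$ and Proposition \ref{prop-glue}. Almost surely,
\begin{align*}
\tau_*&\le B_k(A_n)+\Delta\le M_k\big(\log|A_n[\cdot,\cdot]|\big)+\Delta+C\ell_k\\
&\le M_k(t_n)+2\Delta+C\ell_k\le n\Lambda_k+2\Delta+2\kappa k+C\ell_k\,.
\end{align*}
Taking the expectation, we obtain \eqref{key}.

\subsection{Proof of Theorem \ref{main-theo}}
By \eqref{sandwich2} and \eqref{key}, $|B_k(A_n)-n\Lambda_k|\le\Delta+C\delta(0)$. We apply
Proposition \ref{prop-eig} conditionally on $A_{n-1}$, with $h=A_{n-1}$ (and $A_0=\mathrm{Id}$)
and $Y=Y_n$. It follows that
$$
\P\big(|R_k(A_n)-n\Lambda_k|>C\delta(x)\big)\le2{\rm e}^{-x}\,.
$$
The factor $2$ is removed by changing $x$ into $x+1$. Item $(ii)$ is the case $(v,b)=(1,1)$, and
item $(iii)$ is the case $(v,b)=(\ell_k^2,\ell_k)$. For item $(i)$, we take $(v,b)=(d,1)$, change
$x$ into $x+d$, and sum the probabilities over $1\le k\le d$. \hfill$\square$

\subsection{Proof of Theorem \ref{theo-sing}}
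Item $(i)$ follows from \eqref{key} and \eqref{subadd}.

\smallskip

Let us prove $(ii)$. The function $\tau$ is convex, and it is unchanged when a constant is added
to all the coordinates of $\varphi$. If $\mu$ is invariant under transposition, then so is the law
of $A_n$. Hence $t_n(I,J)=t_n(J,I)$ and $\tau(-\varphi)=\tau(\varphi)$. If $\mu$ is invariant
under conjugation by a transitive group of permutations, then $\tau$ is invariant under that
group, and the mean of $\varphi$ over the group is a constant vector. In both cases convexity gives
$\tau_*=\tau(0)$. By \eqref{sandwich} and \eqref{key},
$$
|N_k(A_n)-n\Lambda_k|\le\Delta+C\delta(0)\,,
$$
and we conclude as for Theorem \ref{main-theo}. \hfill$\square$

\section{Proofs of the intermediate results}\label{Sec:inter}

\subsection{Proof of Proposition \ref{prop-bal}}

A real polynomial in $m$ variables is \emph{stable} if it does not vanish when all the variables
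have positive imaginary parts. For $z\in(0,\infty)^m$ and $\beta\in[0,1]^m$, write
$z^\beta:=\prod z_i^{\beta_i}$ and
$$
\mathcal H(\beta):=-\sum_{i=1}^m\big(\beta_i\log\beta_i+(1-\beta_i)\log(1-\beta_i)\big)\,,
$$
with $0\log0=0$. The following result is the second inequality in Theorem 1.1 of \cite{AOG}. A
related bound was obtained independently by Straszak and Vishnoi \cite{SV}.

\begin{theo}[Anari and Oveis Gharan \cite{AOG}]\label{theo-AOG}
Let $P(z)=\sum_UP_U\prod_{i\in U}z_i$ and $Q(z)=\sum_UQ_U\prod_{i\in U}z_i$ be stable polynomials
with non-negative coefficients, where $U$ ranges over the subsets of $\{1,\dots,m\}$. For every
$\beta\in[0,1]^m$,
$$
\sum_UP_UQ_U\ge{\rm e}^{-\mathcal H(\beta)}\,
\inf_{z>0}\frac{P(z)}{z^\beta}\ \inf_{z>0}\frac{Q(z)}{z^\beta}\,.
$$
\end{theo}

We shall deduce from it that, for every $r>0$ and every $k\ge1$,
\begin{equation}\label{principal}
\sum_{I\subset\{1,\dots,d\}}r^{|I|}g[I,I]^2\ge r^k\exp\big(2B_k(g)-\ell_k\big)\,.
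\end{equation}

We begin with the choice of $\beta$. For $u,w\in\R^d$, let
$$
F(u,w):=\log\sum_{|I|=|J|=k}g[I,J]^2\,{\rm e}^{u(I)+w(J)}\,.
$$
This function is convex. The sum is the squared Hilbert--Schmidt norm of
$\wedge^k({\rm e}^{u/2}g\,{\rm e}^{w/2})$, so that
$$
F(u,w)\ge2N_k({\rm e}^{u/2}g\,{\rm e}^{w/2})
\ge\frac kd\Big(2\log|\det g|+\sum_{i=1}^d(u_i+w_i)\Big)\,.
$$
Hence $f(y):=\inf_uF(u,y-u)$ is a finite convex function on $\R^d$, and $f(0)\ge2B_k(g)$. Let
$\alpha$ be a subgradient of $f$ at $0$. Then
\begin{equation}\label{subgrad}
F(u,w)\ge2B_k(g)+\langle\alpha,u+w\rangle\qquad\mbox{for all }u,w\in\R^d\,.
\end{equation}
Let $(e_i)$ be the canonical basis and $\mathbf1:=\sum e_i$. For $t\in\R$, we have
$F(te_i,0)\le F(0,0)+t^+$ and $F(t\mathbf1,0)=F(0,0)+kt$. Letting $t\to\pm\infty$ in
\eqref{subgrad}, we see that $\alpha\in[0,1]^d$ and $\sum\alpha_i=k$. By concavity of the entropy,
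$\mathcal H(\alpha)\le\mathcal H(\frac kd\mathbf1)\le\ell_k$. We take
$\beta:=(\alpha,\mathbf1-\alpha)\in[0,1]^{2d}$, so that $\mathcal H(\beta)=2\mathcal H(\alpha)$.

\smallskip

Consider now the two polynomials in the $2d$ variables $(z,z')$ given by
\begin{align*}
P(z,z')&:=\det\big(\diag(z')+g^{T}\diag(z)\,g\big)
=\sum_{|I|=|J|}g[I,J]^2\prod_{i\in I}z_i\prod_{j\notin J}z'_j\,,\\
Q(z,z')&:=\prod_{i=1}^d(rz_i+z_i')=\sum_Ir^{|I|}\prod_{i\in I}z_i\prod_{j\notin I}z'_j\,.
\end{align*}
The expansion of $P$ follows from the Cauchy--Binet formula. The polynomial $Q$ is clearly stable.
So is $P$, since a complex symmetric matrix with positive definite imaginary part is invertible. The
sum of the products of their coefficients is the left-hand side of \eqref{principal}.

\smallskip

Let $z,z'>0$. Keeping only the terms of size $k$ in $P$, and using \eqref{subgrad} with $u=\log z$
and $w=-\log z'$, we get
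$$
P(z,z')\ge{\rm e}^{2B_k(g)}\,z^\alpha\,(z')^{\mathbf1-\alpha}\,.
$$
By the weighted inequality of arithmetic and geometric means,
$$
Q(z,z')\ge r^k\,{\rm e}^{\mathcal H(\alpha)}\,z^\alpha\,(z')^{\mathbf1-\alpha}\,.
$$
Theorem \ref{theo-AOG} now gives the lower bound $r^k\exp(2B_k(g)-\mathcal H(\alpha))$, and
\eqref{principal} is proved.

\smallskip

Since $\psi$ is concave, there is $a\in\R$ such that $\psi(j)\le\psi(k)+a(j-k)$ for all $j$. For
$r={\rm e}^{-2a-1}$, the left-hand side of \eqref{principal} is at most
$$
\sum_{j=0}^dr^j{\rm e}^{2\psi(j)}\le r^k{\rm e}^{2\psi(k)}\sum_{j\ge0}{\rm e}^{k-j}
\le r^k{\rm e}^{2\psi(k)+k+1}\,.
$$
Hence $2B_k(g)\le2\psi(k)+\ell_k+k+1\le2\psi(k)+3\ell_k$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop-eig}}

The minor $Z_I:=(Yh)[I,I]$ is multilinear in the rows of $Y$ that belong to $I$. For $j\ge1$, let
$$
E_j:=\sum_{|I|=j}Z_I\,,\qquad\sigma_j:=\max_{|I|=j}\|Z_I\|_2\,,\qquad x_j:=x+j+1\,.
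$$
By \eqref{lead} and Markov's inequality, each of the two inequalities
$$
|E_j|\ge\sigma_j\,{\rm e}^{-2\kappa j-2x_j}\qquad\mbox{and}\qquad
\sum_{|I|=j}Z_I^2\le\sigma_j^2\,{\rm e}^{\ell_j+x_j}
$$
fails with probability at most ${\rm e}^{-x_j}$ (they hold a.s.\ if $\sigma_j=0$). Hence all of them
hold with probability at least $1-{\rm e}^{-x}$.

\smallskip

Now, $E_j$ is the $j$-th elementary symmetric function of the eigenvalues of $Yh$, so that
$|E_j|\le\exp(\ell_j+R_j(Yh))$. On the above event, the assumption of Proposition \ref{prop-bal} is
therefore satisfied by $g=Yh$ and by the concave function
$$
\psi(j):=R_j(Yh)+\frac32\ell_j+2\kappa j+\frac52(x+j+1)\,.
$$
The result follows. \hfill$\square$

\subsection{Proof of Proposition \ref{prop-path}}

We introduce an auxiliary random walk $(A'_m)$, whose steps are distributed as $\Xi g$. Its law
satisfies $(H_1)$. Let $\Lambda'_j$ be the partial sums of its Lyapunov exponents. We apply
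Proposition \ref{prop-glue} to this walk, with $n=1$. Since $\E(\log|\Xi_{11}|)\ge-1$ and
$2\log10\le5$, we get
$$
\log|g[I,I]|\le\Lambda_j'+6j\qquad\mbox{whenever }|I|=j\,.
$$
Hence Proposition \ref{prop-bal} applies with $\psi(j)=\Lambda'_j+6j+\ell_j/2$, and gives
$B_k(g)\le\Lambda_k'+C\ell_k$.

\smallskip

On the other hand, by the Cauchy--Binet formula and since $\E(|\Xi_{11}|)\le1$,
$$
\E\big(\|\wedge^kA'_m\|\big)\le\sum_{I_0,\dots,I_m}\prod_{j=1}^m|g[I_j,I_{j-1}]|\,,
$$
where the sum has at most ${\rm e}^{(m+1)\ell_k}$ terms. By Jensen's inequality, it follows that
$\Lambda_k'\le M_k(\log|g[\cdot,\cdot]|)+\ell_k$. \hfill$\square$

\section{Application to lattice models}

The behaviour of the Lyapunov spectrum of an extended system, as its volume grows, is a question
that goes back to Ruelle \cite{Ruelle}, see also Sinai \cite{Sinai}. The difficulty is that the time
tends to infinity before the volume. Since our bounds are uniform in $d$, they give explicit rates
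for this limit, and they also control the edge of the spectrum.

\smallskip

Let $q,r\ge1$, and let $V$ be a non-empty subset of $\{-r,\dots,r\}^q$. Let $X=(X(u))_{u\in V}$ be a
square integrable random vector which has a density and satisfies \eqref{H}. For $L>2r$, we index the
coordinates by the torus $(\Z/L\Z)^q$, so that $d=L^q$. We set $Y_1(i,i+u):=X_i(u)$ for $u\in V$, where
the $X_i$ are independent copies of $X$, the other entries being zero. This matrix is a.s.\ invertible,
and its law satisfies $(H_K)$ and is invariant under translations. Denote its exponents by
$\lambda_j(L)$. In this section, the constants $C'$ may depend on $q$, $r$ and the law of $X$.

\begin{theo}\label{theo-lattice}
There exists a probability measure $\rho$ on $\R$, whose support has a largest element
$\lambda_\infty$, such that, for every $L>2r$:
\begin{itemize}
\item[$(i)$] for every $s\in\R$,
$$
\Big|\frac1{L^q}\sum_j(\lambda_j(L)-s)^+-\int(\lambda-s)^+\rho(d\lambda)\Big|
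\le\frac{C'(1+|s|)}{L^{1/3}}\,;
$$
\item[$(ii)$] $|\lambda_1(L)-\lambda_\infty|\le C'\sqrt{(\log L)/L}$.
\end{itemize}
\end{theo}

\noindent{\bf Remark.} By Theorems \ref{main-theo} and \ref{theo-sing}, the empirical measures of
$(n^{-1}\log|\chi_j(A_n)|)_j$ and $(n^{-1}\log s_j(A_n))_j$ then converge to $\rho$ in probability, as
$n$ and $L$ tend to infinity in any manner. Item $(ii)$ shows that no exponent is left above the
limiting spectrum.

\subsection{The bulk}
Let us prove $(i)$. Define
$$
p_L(s):=\frac1{L^{q}}\sum_j(\lambda_j(L)-s)^+\,,\qquad
p_{L,n}(s):=\frac1{L^{q}}\,\E\Big(\sum_j\big(n^{-1}\log s_j(A_n)-s\big)^+\Big)\,.
$$
By Theorem \ref{theo-sing} $(ii)$ and \eqref{stoploss}, $|p_{L,n}(s)-p_L(s)|\le C'/\sqrt n$.

\smallskip

Let $L'$ be a multiple of $L$, and cut the torus of side $L'$ into boxes of side $L$. With the same
vectors $X_i$, we form two products of $n$ matrices. The first one is the product on the large torus.
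The second one is the direct sum of the products obtained by closing each box into a torus. Their rows
of index $i$ agree when $i$ is at distance more than $rn$ from the complement of its box. Hence their
difference has rank at most $2qrnL'^q/L$. This also bounds the difference between their counting
functions $\mathcal N(y):=\#\{j:s_j>{\rm e}^y\}$.

\smallskip

Let $\zeta^2:=\max(1,|V|\,\E(\|X\|^2))$, with $\zeta>0$. Then $\E(\|Y_1w\|^2)\le\zeta^2\|w\|^2$ for every
vector $w$. Thus $\E(\mathcal N(y))\le L'^q\zeta^{2n}{\rm e}^{-2y}$ for both products. Since
$\sum_j(\log s_j-ns)^+=\int_{ns}^\infty\mathcal N(y)\,dy$, splitting the integral at $n\log\zeta$ gives
$$
|p_{L,n}(s)-p_{L',n}(s)|\le\frac{2qrn}{L}(\log\zeta-s)^++\frac1n\,.
$$
Taking $n=\lceil L^{2/3}\rceil$, we obtain $|p_L(s)-p_{L'}(s)|\le C'(1+|s|)L^{-1/3}$. This extends to every
$L'\ge L$, by comparing both $L$ and $L'$ with $LL'$. Hence $p_L$ converges, at the stated rate.

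\smallskip

It remains to identify the limit. We have $\lambda_1(L)\le\log\zeta$. Fix $u_0\in V$. Since $X$ has a
density, there is $a>0$ such that $\E(\langle X,w\rangle^2)\ge a^2w(u_0)^2$ for all $w\in\R^V$. Integrating
one row at a time, we get $\|\det Y_1\|_2\ge a^d$. By \eqref{lead-log},
$d^{-1}\sum_j\lambda_j(L)=d^{-1}\E(\log|\det Y_1|)\ge\log a-2\kappa$. The empirical measures of the
exponents are therefore tight, with supports uniformly bounded from above. Any limit point $\rho$ satisfies
$\int(\lambda-s)^+\rho(d\lambda)=\lim_Lp_L(s)$, and this determines $\rho$. \hfill$\square$

\subsection{The edge}
Let us prove $(ii)$. For $L>2rn$, the law of the entry $A_n(i,i+u)$, $u\in\{-rn,\dots,rn\}^q$, depends
neither on $i$ nor on $L$, and the other entries vanish. Let $a_n$ be the maximum over $u$ of
$\E(\log|A_n(0,u)|)$, and let $\eta_n:=\sqrt{\log(2n)/n}$.

\smallskip

Let $0<\theta\le\min(1,c/\kappa)$. We expand the entries of $A_{mn}$ over blocks of length $n$, and use the
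subadditivity of $t\mapsto|t|^\theta$ together with Proposition \ref{prop-conc} for $k=1$. This gives
$$
\E\big(\|A_{mn}\|^\theta\big)\le L^q\Big((2rn+1)^q\exp(\theta a_n+C\kappa^2n\theta^2)\Big)^m\,.
$$
Letting $m\to+\infty$, and choosing for $\theta$ a small multiple of $\eta_n$, we get
\begin{equation}\label{edge1}
\lambda_1(L)\le a_n/n+C'\eta_n\,.
\end{equation}

Now let $u$ achieve the maximum $a_n$, and let $1\le k\le k_n:=\lfloor L/(2rn+1)\rfloor^q$. Choose a set $I$
of $k$ sites whose mutual distances exceed $2rn$. Up to its sign, the minor $A_n[I,I+u]$ is the product of the
entries $A_n(i,i+u)$, $i\in I$. Hence $t_n(I,I+u)=ka_n$, and the same holds for all the translates of $I$.
Considering the sets $I_j=I-ju$, we infer from Proposition \ref{prop-glue} that
\begin{equation}\label{edge2}
\frac{\lambda_1(L)+\cdots+\lambda_k(L)}k\ge\frac{a_n-2\kappa}n\,.
\end{equation}

By \eqref{edge1} and \eqref{edge2} with $k=1$, we have $|\lambda_1(L')-a_n/n|\le C'\eta_n$ for every $L'>2rn$.
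Taking $n=\lfloor(L-1)/2r\rfloor$, we see that $\lambda_1(L)$ converges to some $\lambda_\infty$, at the stated
rate. Clearly, $\rho$ is supported by $(-\infty,\lambda_\infty]$. Finally, by \eqref{edge1} and \eqref{edge2} with
$k=k_n$, at least $k_n/2$ exponents exceed $\lambda_1(L)-C'\eta_n$. Letting $L\to+\infty$, we obtain
$$
\rho\big([\lambda_\infty-C'\eta_n,\lambda_\infty]\big)\ge\frac1{2(2rn+1)^q}\qquad\mbox{for every }n\ge1\,.
$$
Hence $\lambda_\infty$ belongs to the support of $\rho$. \hfill$\square$

\end{document}
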